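\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\title[Vinogradov's mean value theorem for ellipsephic sets]{A short proof of Vinogradov's mean value theorem\\ for ellipsephic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Biggs's mean value theorem for integers with restricted digits in base $p$, with arbitrary weights and for every system of $k$ polynomials with non-zero Wronskian. We work with families of functions whose joint distribution is invariant under polynomial phases. Passing to lower degree is then a change of measure, and one Hermite interpolation supplies all the algebra in the induction. The proof applies to every prime $p>k$ and makes explicit a loss in the exponent which tends to $0$ as $p\to\infty$. We show that such a loss, which the original statement omits, is unavoidable. The classical mean value theorem is not used; it is recovered as a special case.
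\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $A\subseteq\{0,\dots,p-1\}$ be non-empty. Let $\E(X)$ be the set of integers in $[1,X]$ all of whose base $p$ digits lie in $A$, and put $Y=\#\E(X)$. Let $\phi_1,\dots,\phi_k\in\Z[x]$ be polynomials whose Wronskian $\det(\phi_j^{(i)})_{1\le i,j\le k}$ is not identically zero. For complex weights $\fa_x$, and with $e(z)=e^{2\pi iz}$, write
\[
J_s(X)=\int_{[0,1]^k}\Big|\sum_{x\in\E(X)}\fa_x\,e\big(\alpha_1\phi_1(x)+\dots+\alpha_k\phi_k(x)\big)\Big|^{2s}d\alpha,
\qquad \|\fa\|^2=\sum_{x\in\E(X)}|\fa_x|^2 .
\]
Fix a real number $t\ge1$. The digit set enters only through the least constant $\Lambda\ge1$ such that
\begin{equation}\label{Lambda}
\frac1p\sum_{\beta=0}^{p-1}\Big|\sum_{d\in A}c_d\,e(\beta d/p)\Big|^{2t}\le\Lambda^{2t}\Big(\sum_{d\in A}|c_d|^2\Big)^t
\qquad\text{for all }c\in\mathbb C^A .
\end{equation}

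\begin{theorem}\label{main}
Let $p>k$ be prime, $s_0=tk(k+1)/2$ and $\kappa=2s_0\log_p\Lambda$. For all $s\ge s_0$ and $\eps>0$,
\[
J_s(X)\ll X^{\kappa+\eps}\,Y^{s-s_0}\|\fa\|^{2s},
\]
where the implied constant depends only on $p,t,\eps$ and $\phi_1,\dots,\phi_k$.
\end{theorem}

For an integer $t\ge2$, Biggs calls $\mathcal A\subseteq\Z_{\ge0}$ an \emph{$E_t^*$-set} if each $n\ge1$ has $O_\delta(n^\delta)$ representations as a sum of $t$ elements of $\mathcal A$, for every $\delta>0$. The squares form an $E_2^*$-set. The following is her main theorem \cite[Theorem 1.2]{B2}, with the dependence between $p$ and $\eps$ made explicit.

\begin{corollary}\label{biggs}
Let $\mathcal A$ be an $E_t^*$-set and let $\eps>0$. For every prime $p\ge p_0(\mathcal A,t,k,\eps)$, the digit set $A=\mathcal A\cap[0,p-1]$ satisfies
\begin{equation}\label{target}
J_s(X)\ll X^{\eps}\,Y^{s-tk(k+1)/2}\|\fa\|^{2s}\qquad\big(s\ge tk(k+1)/2\big).
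\end{equation}
\end{corollary}

\begin{proof}
Let $R$ be the largest number of $t$-tuples from $A$ with a given sum modulo $p$. By orthogonality and Cauchy's inequality, the left side of \eqref{Lambda} is
\[
\sum_{h\bmod p}\Big|\sum_{d_1+\dots+d_t\equiv h}c_{d_1}\cdots c_{d_t}\Big|^2\le R\Big(\sum_d|c_d|^2\Big)^t .
\]
Hence $\kappa\le\frac12k(k+1)\log_pR$. A residue class contains only $t$ integers of $[0,tp)$, so $R\ll_{\mathcal A,t,\delta}p^\delta$ for every $\delta>0$. Thus $\kappa\le\eps/2$ for large $p$, and we apply Theorem \ref{main} with $\eps/2$.
\end{proof}

Taking $\phi_j=x^j$ and $\fa_x=1$, and using H\"older's inequality when $s<s_0$, gives the counting version \cite[Theorem 1.1]{B2}.

\subsection*{Why $p$ must depend on $\eps$}
Read literally, \cite{B2} asserts \eqref{target} for a fixed $p$ and every $\eps>0$. That reading is false, already for square digits, for every $k$ and every odd prime $p>k$. Take $t=2$, $s=k(k+1)$, $\phi_j=x^j$, $\fa_x=1$ and $X=p^n$. Then $|A|=\lceil\sqrt p\,\rceil$ and $Y=|A|^n$. The vector of the first $k$ power sums of $s$ variables takes at most $s^kX^{k(k+1)/2}$ values, so Cauchy's inequality gives
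\[
J_s(X)\ge s^{-k}Y^{2s}X^{-k(k+1)/2}=s^{-k}\,Y^s\,\big(|A|^2/p\big)^{nk(k+1)/2}.
\]
Since $|A|^2>p$, this exceeds $Y^s=\|\fa\|^{2s}$ by a fixed power of $X$. The loss enters in \cite[Lemma 3.2]{B2}, where an implied constant is incurred once for each digit. One must therefore fix $\eps$ first and then take $p$ large, which is also how the quadratic case is read in \cite{CDGJLM}. Corollary \ref{biggs} is that statement, and Theorem \ref{main} gives a bound for each individual $p$.

\subsection*{Previous work}
With no restriction on the digits, the main conjecture in Vinogradov's mean value theorem was proved by Wooley \cite{W1} for $k=3$ and by Bourgain, Demeter and Guth \cite{BDG} for $k\ge4$. Wooley \cite{W2} reproved it, for general systems, by nested efficient congruencing. Biggs adapted his method to restricted digits, for $k=2$ in \cite{B1} and for all $k$ in \cite{B2}.

The simplest proof of the unrestricted theorem in all degrees that we know is the decoupling version of Wooley's argument by Guo, Li, Yung and Zorin-Kranich \cite{GLYZ}; a $p$-adic adaptation is sketched in \cite[Appendix B]{JL}. Chang, de Dios Pont, Greenfeld, Jamneshan, Li and Madrid \cite{CDGJLM} used this approach to lift decoupling for a Cantor set from the line to the parabola, recovering Biggs's quadratic result. They remark that the ideas of \cite{GLYZ} also apply in higher degree, but do not carry this out.

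\subsection*{What is new}
We keep Wooley's asymmetric bilinear moments, induction on the degree and use of H\"older's inequality \cite{W2}. The linear inequalities between exponents that end the proof are those of \cite{GLYZ}. The use of a one-digit estimate as input follows \cite{LW,B1,CDGJLM}. Our contribution is to remove most of the work that surrounds these ideas.
\begin{enumerate}
\item We run the induction over families of functions on an arbitrary measure space, assuming only a symmetry of their joint distribution. The second factor of a bilinear moment is then absorbed into the measure. This replaces the uncertainty principle, weight functions and slicing of \cite[\S3]{GLYZ}, and the auxiliary mean values of \cite[Lemma 5.1]{B2}.
\item We allow all curves congruent to the moment curve modulo $p$. One interpolation (Lemma \ref{zoom}) shows that this class is closed under both rescaling and lowering the degree. So we need no transversality determinant and no perturbation argument, such as the passage to curves with torsion in \cite{GLYZ} or the $p^c$-spaced systems with large $c$ in \cite{W2,B2}. The base case involves one digit at a time and no carries.
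\item We work at scales where the normalised constant sets a record. Separation modulo $p$ then suffices, with no Whitney decomposition and no hierarchy of small parameters.
\end{enumerate}
Theorem \ref{main} is also more general than the result of \cite{B2}: $t$ may be real, and $p$ need not be large in terms of the $\phi_j$. The proof quotes no mean value or decoupling theorem. For $t=1$ and $A=\{0,\dots,p-1\}$ we have $\Lambda=1$, so it includes a complete proof of the main conjecture.

\section{Symmetric families}

A \emph{ball of level $a$} is a set $I=\xi+p^a\Z_p$, where we always take $\xi\in\{0,\dots,p^a-1\}$. Two balls of positive level are \emph{separated} if they lie in different classes modulo $p$. Let $\chi$ be the character of $\Q_p$ that is trivial on $\Z_p$ and agrees with $e(\cdot)$ on $\Z[1/p]$. Congruences between polynomials are meant coefficient by coefficient.

A \emph{family} $Z=(Z_x)$ consists of bounded measurable complex functions on a finite measure space $(\Omega,\mu)$, indexed by a finite subset of $\Z_p$. For a ball $I=\xi+p^a\Z_p$, define the partial sum and the rescaled family
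\[
Z_I=\sum_{x\in I}Z_x,\qquad Z^I=(Z_{\xi+p^au})_u .
\]
A polynomial $P\in\Q_p[x]$ is a \emph{symmetry} of $Z$ if $(\chi(P(x))Z_x)_x$ has the same joint distribution as $(Z_x)_x$. The symmetries form a group, and indeed a $\Z_p$-module, because the finitely many numbers $\chi(P(x))$ are roots of unity of $p$-power order. They are inherited by subfamilies. The basic observation is the following.
\begin{equation}\label{weight}
\begin{minipage}{0.85\textwidth}
\emph{If $P$ is a symmetry and $\chi(P(x))$ is constant on a ball $J$, then $P$ remains a symmetry when $d\mu$ is replaced by $|Z_J|^y\,d\mu$, for any $y>0$.}
\end{minipage}
\end{equation}
Indeed, the density $|Z_J|^y$ is a function of $Z$ that is unchanged when each $Z_x$ is multiplied by $\chi(P(x))$.

\begin{definition}
A family has \emph{type $(k,n)$} if
\begin{enumerate}
\item the lowest $n$ digits of every index $x$ lie in $A$;
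\item all constants are symmetries;
\item for each $1\le j\le k$ it has a symmetry $p^{-kn}P_j$ with $P_j\in\Z_p[x]$ and $P_j\equiv x^j\pmod p$.
\end{enumerate}
\end{definition}

Put $q_r=tr(r+1)$. Let $D_k(n)$ be the least constant such that all families of type $(k,n)$, on all finite measure spaces, satisfy
\begin{equation}\label{D}
\|Z_{\Z_p}\|_{q_k}\le D_k(n)\,\Lambda^n\Big(\sum_{\theta\text{ of level }n}\|Z_\theta\|_{q_k}^2\Big)^{1/2}.
\end{equation}
Trivially $0<D_k(n)\le p^{n/2}$.

\begin{proposition}\label{dec}
If $1\le k<p$, then $D_k(n)\ll_{p,t,\eps}p^{\eps n}$ for every $\eps>0$.
\end{proposition}

The next lemma is the only algebraic input to its proof.

\begin{lemma}\label{zoom}
Let $Z$ have type $(k,n)$ with $k<p$. Let $I$ be a ball of level $a$, and let $1\le a\le m\le n$.
\begin{enumerate}
\item[(a)] The family $Z^I$ has type $(k,m-a)$.
\item[(b)] Let $1\le r<k$, and let $J$ be a ball of level $b$, separated from $I$, with $rm\le(k-r+1)b$. Then $Z^I$ has type $(r,m-a)$ with respect to $|Z_J|^y\,d\mu$, for any $y>0$.
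\end{enumerate}
\end{lemma}

\begin{proof}
The condition on digits is clear. Write $I=\xi+p^a\Z_p$. In case (b) choose $\eta\in J$; in case (a) put $r=k$ and $\eta=\xi+1$.

Map each $\psi$ in the $\Z_p$-span of $1,P_1,\dots,P_k$ to its Taylor coefficients of orders $0,\dots,k-r$ at $\eta$ and of orders $1,\dots,r$ at $\xi$. This linear map $\Z_p^{k+1}\to\Z_p^{k+1}$ is injective modulo $p$. For if $\bar\psi\in\mathbb F_p[x]$ has degree at most $k$ and these coefficients vanish, then $\bar\psi'$ is divisible by $(x-\eta)^{k-r}(x-\xi)^r$, and so is zero. As $p>k$, it follows that $\bar\psi=\bar\psi(\eta)=0$.

The map is therefore invertible over $\Z_p$. So the span contains $\psi_1,\dots,\psi_r$ with
\[
\psi_j\in(x-\eta)^{k-r+1}\Z_p[x],\qquad \psi_j(\xi+z)-\psi_j(\xi)\in z^j+z^{r+1}\Z_p[z].
\]
Since $rm\le kn$, each $p^{-rm}\psi_j$ is a symmetry of $Z$. In case (b) it maps $J$ into $\Z_p$, so by \eqref{weight} it remains a symmetry for the new measure, as do the constants. Since $a\ge1$,
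\[
P_j^*(u):=p^{-ja}\big(\psi_j(\xi+p^au)-\psi_j(\xi)\big)\in u^j+p\Z_p[u].
\]
Finally, $p^{-r(m-a)}P_j^*(u)$ differs by a constant from $p^{(r-j)a}\cdot p^{-rm}\psi_j(\xi+p^au)$, so it is a symmetry of $Z^I$.
\end{proof}

\section{Proof of Proposition \ref{dec}}

\subsection*{Degree one}
A family of type $(1,1)$ has the symmetries $\beta x/p$ for $\beta\in\Z$. Averaging over them, and using \eqref{Lambda} and the triangle inequality in $L^t$, we get
\[
\|Z_{\Z_p}\|_{2t}^{2t}=\int\frac1p\sum_{\beta=0}^{p-1}\Big|\sum_{d\in A}e(\beta d/p)Z_{d+p\Z_p}\Big|^{2t}d\mu
\le\Lambda^{2t}\Big(\sum_{d\in A}\|Z_{d+p\Z_p}\|_{2t}^2\Big)^t .
\]
If $Z$ has type $(1,n)$, then $Z^I$ has type $(1,1)$ for every ball $I$ of level $a<n$. This is clear for $a=0$, and is Lemma \ref{zoom}(a) with $m=a+1$ otherwise. Applying the inequality at each level in turn gives $D_1(n)\le1$.

\subsection*{Record scales}
Now let $k\ge2$, assume the proposition in all lower degrees, and write $q=q_k$. Suppose, for a contradiction, that $D_k(n)p^{-\lambda n}$ is unbounded for some $\lambda>0$. This sequence then exceeds all its earlier values on an infinite set $\mathcal N$, and so
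\[
D_k(n-a)\le p^{-\lambda a}D_k(n)\qquad(n\in\mathcal N,\ 0\le a\le n).
\]
Fix $n\in\mathcal N$. For a family $Z$ of type $(k,n)$ and a ball $I$ of level $a\le n$, put
\[
S(I)=D_k(n)\,\Lambda^{n-a}\Big(\sum_{\theta\subseteq I\text{ of level }n}\|Z_\theta\|_q^2\Big)^{1/2}.
\]
Lemma \ref{zoom}(a) with $m=n$, together with the record property, gives
\begin{equation}\label{gain}
\|Z_I\|_q\le p^{-\lambda a}S(I).
\end{equation}
Directly from the definition,
\begin{equation}\label{add}
S(I)^2=\Lambda^{2(m-a)}\sum_{I'\subseteq I\text{ of level }m}S(I')^2\qquad(a\le m\le n).
\end{equation}

For $0\le r<k$ and $1\le b\le n$, let $K_r(b)=K_r(b;n)\ge0$ be the least constant such that
\begin{equation}\label{K}
\int|Z_I|^{q_r}|Z_J|^{q-q_r}\,d\mu\le K_r(b)\,S(I)^{q_r}S(J)^{q-q_r}
\end{equation}
for all $Z$ of type $(k,n)$ and all separated balls $I,J$, where $J$ has level $b$ and $I$ has any level $a\le n$ with $ra\le(k-r+1)b$. By \eqref{gain} and H\"older's inequality,
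\begin{equation}\label{upper}
K_r(b)\le1,\qquad K_0(b)\le p^{-\lambda qb}.
\end{equation}
We prove a lower bound and a recursion for these constants, and then show that they are incompatible with \eqref{upper}. All implied constants are independent of $n$ and $b$.

\begin{lemma}\label{lower}
If $1\le r<k$ and $k\le b\le n$, then $K_r(b)\gg_\lambda p^{-qb}$.
\end{lemma}

\begin{proof}
Let $I\ne J$ have level $1$. Split $J$ into its $p^{b-1}$ balls $J'$ of level $b$, each of which has $S(J')\le S(J)$. The triangle inequality and \eqref{K} give
\[
\int|Z_I|^{q_r}|Z_J|^{q-q_r}\,d\mu\le p^{qb}K_r(b)\,S(I)^{q_r}S(J)^{q-q_r}.
\]
The same holds with $I$ and $J$ exchanged. By the Cauchy--Schwarz inequality, therefore, $\|Z_IZ_J\|_{q/2}\le M\,S(I)S(J)$, where $M=(p^{qb}K_r(b))^{2/q}$. Expanding the square over balls of level $1$, and using \eqref{gain} and \eqref{add}, we find that
\begin{align*}
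\|Z_{\Z_p}\|_q^2&\le\sum_I\|Z_I\|_q^2+\sum_{I\ne J}\|Z_IZ_J\|_{q/2}\\
&\le(p^{-2\lambda}+pM)\sum_IS(I)^2\le(p^{-2\lambda}+pM)\,S(\Z_p)^2 .
\end{align*}
This holds for every $Z$ of type $(k,n)$, and $S(\Z_p)$ is the right side of \eqref{D}. The minimality of $D_k(n)$ forces $p^{-2\lambda}+pM\ge1$, so $M\gg_\lambda1$.
\end{proof}

\begin{lemma}\label{rec}
Let $1\le r<k$ and $k\le b\le n/k$. Put $m=\lfloor(k-r+1)b/r\rfloor$ and $\tau=1/(k-r+1)$. Then, for every $\eps>0$,
\[
K_r(b)\ll_\eps p^{\eps b}\,K_{k-r}(m)^{\tau}K_{r-1}(b)^{1-\tau}.
\]
\end{lemma}

\begin{proof}
Take $Z,I,J$ as in \eqref{K}, so that $a\le m\le kb\le n$, and put $d\nu=|Z_J|^{q-q_r}d\mu$. By Lemma \ref{zoom}(b),
\begin{equation}\label{lowdeg}
\|Z_I\|_{L^{q_r}(\nu)}^2\le D_r(m-a)^2\Lambda^{2(m-a)}\sum_{I'\subseteq I\text{ of level }m}\|Z_{I'}\|_{L^{q_r}(\nu)}^2 .
\end{equation}
We have $q_r=\tau(q-q_{k-r})+(1-\tau)q_{r-1}$; after division by $tr\tau$, this is the identity $(r+1)(k-r+1)=(2k-r+1)+(k-r)(r-1)$. Hence H\"older's inequality and \eqref{K} give
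\begin{align*}
\|Z_{I'}\|_{L^{q_r}(\nu)}^{q_r}
&\le\Big(\int|Z_J|^{q_{k-r}}|Z_{I'}|^{q-q_{k-r}}d\mu\Big)^{\tau}\Big(\int|Z_{I'}|^{q_{r-1}}|Z_J|^{q-q_{r-1}}d\mu\Big)^{1-\tau}\\
&\le K_{k-r}(m)^\tau K_{r-1}(b)^{1-\tau}\,S(I')^{q_r}S(J)^{q-q_r}.
\end{align*}
The two uses of \eqref{K} require $(k-r)b\le(r+1)m$ and $(r-1)m\le(k-r+2)b$. Both hold because $(k-r)b\le rm\le(k-r+1)b$, where the first inequality uses $b\ge r$.

Inserting this bound in \eqref{lowdeg} and summing by \eqref{add}, we obtain
\[
K_r(b)\le\max_{1\le a\le m}D_r(m-a)^{q_r}\cdot K_{k-r}(m)^\tau K_{r-1}(b)^{1-\tau}.
\]
Since $m\le kb$, the maximum is $O_\eps(p^{\eps b})$ by the induction hypothesis.
\end{proof}

\subsection*{The contradiction}
The bounds \eqref{upper} and Lemmas \ref{lower} and \ref{rec} are uniform in $n$. For every $b\ge k$ they therefore hold also for $\overline K_r(b)=\limsup_{n\in\mathcal N}K_r(b;n)$. Define
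\[
\sigma_0=\lambda q,\qquad \sigma_r=\liminf_{b\to\infty}\frac{-\log_p\overline K_r(b)}{b}\quad(1\le r<k).
\]
By \eqref{upper} and Lemma \ref{lower}, we have $0\le\sigma_r\le q$ for $1\le r<k$. In Lemma \ref{rec}, $\tau m/b\to1/r$ as $b\to\infty$. Using \eqref{upper} for $\overline K_0$ and letting $\eps\to0$, we deduce that
\[
\sigma_r\ge\frac1r\,\sigma_{k-r}+\frac{k-r}{k-r+1}\,\sigma_{r-1}\qquad(1\le r<k).
\]
Add these $k-1$ inequalities. For $1\le j<k$, the total coefficient of $\sigma_j$ on the right is $\frac1{k-j}+\frac{k-j-1}{k-j}=1$. These terms are finite and cancel, leaving $0\ge\frac{k-1}{k}\lambda q$. This contradicts $\lambda>0$ and proves Proposition \ref{dec}. \qed

\section{Proof of Theorem \ref{main}}

Let $V$ be the $\Q_p$-span of $1,\phi_1,\dots,\phi_k$. It has dimension $k+1$, because the Wronskian is non-zero. Call a ball $\xi+p^a\Z_p$ \emph{good} if there are $Q_1,\dots,Q_k\in V$ with
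\[
Q_i(\xi+p^au)\in u^i+p\Z_p[u]\qquad(1\le i\le k).
\]
For the Vinogradov system $\phi_j=x^j$, the ball $\Z_p$ is itself good, and the next lemma is not needed. In general we use the familiar device of comparing a curve near a point with a monomial curve.

\begin{lemma}\label{cover}
For every $n\ge1$, one can cover $\Z_p$ by $O_{p,\phi}(n)$ balls, each of which is good or has level $n$.
\end{lemma}

\begin{proof}
By compactness, it suffices to show that each $\zeta\in\Z_p$ has a neighbourhood, independent of $n$, with such a cover. By elimination, $V$ contains $g_1,\dots,g_k$ with
\[
g_j(\zeta+z)=z^{d_j}+\text{higher powers of }z,\qquad 1\le d_1<\dots<d_k .
\]
The matrix $\big(\binom{d_j}{i}\big)_{1\le i,j\le k}$ is invertible, because a non-trivial combination of $\binom x1,\dots,\binom xk$ cannot vanish at all $k+1$ points $0,d_1,\dots,d_k$. So there are rational numbers $\gamma_{ij}$ with
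\[
H_i(y):=\sum_{j=1}^k\gamma_{ij}\big((1+y)^{d_j}-1\big)\in y^i+y^{k+1}\Q[y]\qquad(1\le i\le k).
\]
Fix an integer $c\ge1$ so large that $w^{-i}H_i(wu)\in u^i+p\Z_p[u]$ for all $i$ whenever $w$ has $p$-adic valuation $v_p(w)=c$.

For $\ell\ge0$, the sphere $\{x:v_p(x-\zeta)=\ell\}$ is a union of fewer than $p^c$ balls $\xi+p^{\ell+c}\Z_p$. For such a ball put $z=\xi-\zeta$ and $w=p^{\ell+c}/z$. Then $v_p(w)=c$ and $\xi+p^{\ell+c}u=\zeta+z(1+wu)$. Hence
\[
Q_i=w^{-i}\sum_{j=1}^k\gamma_{ij}\big(z^{-d_j}g_j-1\big)\in V
\]
satisfies
\[
Q_i(\xi+p^{\ell+c}u)-w^{-i}H_i(wu)\in p^{\ell-C}\Z_p[u],
\]
for an integer $C\ge0$ independent of $\ell$ and $\xi$. The ball is therefore good if $\ell>C$. So $\zeta+p^{C+1}\Z_p$ is covered by $\zeta+p^n\Z_p$ and at most $np^c$ good balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On the torus $(\mathbb R/\Z)^{k+1}$, consider the family
\[
Z_x=\fa_x\,e\big(\alpha_0+\alpha_1\phi_1(x)+\dots+\alpha_k\phi_k(x)\big)\qquad(x\in\E(X)).
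\]
Every $P=b_0+\sum_jb_j\phi_j\in V$ is a symmetry. Indeed, the $\phi_j(x)$ are integers, so $\chi(P(x))=\chi(b_0)\prod_j\chi(b_j)^{\phi_j(x)}$, and multiplying by this factor amounts to a translation of the torus.

Let $N=\lfloor\log_pX\rfloor+1$. For $1\le n\le N$, the elements of $\E(X)$ with exactly $n$ digits are distinct modulo $p^n$. By Lemma \ref{cover}, they can be partitioned into $O(n)$ sets $B$, each of which is a single point or lies in a good ball $I$ of some level $a<n$. In the second case, the subfamily $(Z_x)_{x\in B}$, rescaled to $I$, has type $(k,n-a)$, and each ball of level $n-a$ contains at most one of its indices. By Proposition \ref{dec},
\[
\Big\|\sum_{x\in B}Z_x\Big\|_{q_k}\le D_k(n-a)\Lambda^{n-a}\|\fa\|\ll p^{\eps N}\Lambda^N\|\fa\| .
\]
The final bound is trivial when $B$ is a single point.

There are $O(N^2)$ sets $B$ in all. Also $q_k=2s_0$, $p^N\le pX$ and $\Lambda^{2s_0N}\ll X^\kappa$. After renaming $\eps$, the triangle inequality gives
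\[
J_{s_0}(X)=\|Z_{\Z_p}\|_{2s_0}^{2s_0}\ll X^{\kappa+\eps}\|\fa\|^{2s_0}.
\]
The case $s>s_0$ follows from the pointwise bound $|Z_{\Z_p}|^2\le Y\|\fa\|^2$.
\end{proof}

\end{document}
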